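\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\En}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\hn}[1]{[\![#1]\!]}

\begin{document}

\title[Landau--Lifshitz--Maxwell equations at positive temperature]{3D Landau--Lifshitz--Maxwell equations at positive temperature without spatial cut-off}
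\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D Landau--Lifshitz equation with the full energy, coupled with Maxwell's equations and with a heat bath. The thermal field is white in space and is tied to the friction by the fluctuation--dissipation relation. If the bath has memory, global weak solutions exist, even without Gilbert damping, and they arise from mollified noise with no counterterm. If the bath has no memory, the magnetisation tends weakly to zero when the cut-off is removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The motion of the magnetisation $M$ in a ferromagnetic body $\D\subset\R^3$ is described by the Landau--Lifshitz--Gilbert equation together with Maxwell's equations. At zero temperature, global weak solutions were constructed by Visintin \cite{Vi}; see also \cite{AS,CF}. Following Brown \cite{Br}, temperature is introduced by adding a random field to the effective field. In three dimensions, weak martingale solutions were obtained in \cite{BGJ}, and for the full energy and the time dependent Maxwell equations by Brze\'zniak, Goldys and Li \cite{BGL}.

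In these works the noise takes values in $H^1$. Such a noise is not thermal. Friction acts at each point separately, so the fluctuation--dissipation relation forces the random field to be \emph{white in space}. Even in one dimension, the recent proof of the Arrhenius law \cite{BGuL} keeps a cut-off until the temperature has been sent to zero. In three dimensions, simulations with white noise depend on the mesh \cite{GK,Ha}. We know of no result in the literature which gives a meaning to a 3D Landau--Lifshitz equation with spatially white thermal noise.

In this paper we show that the outcome depends on the memory of the bath. Brown's equation is the memoryless limit of a generalised Langevin equation \cite{MS,ASH}, which is also used to model ultrafast experiments \cite{Hart}. With independent baths at different points, and with $H=B-\overline M$, where the bar denotes extension by zero, the system reads
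\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_tM&=-M\times\Big(\Delta M-\varphi'(M)+H+\xi-\int_0^t\K(t,r)\partial_rM(r)\ud r-\alpha\partial_tM\Big),\\
\partial_tB&=-\nabla\times E,\qquad \partial_tE=\nabla\times H-\sigma1_\D E-\overline f .
\end{aligned}\right.
\end{equation}
Here $|M|=1$, $\partial_\nu M=0$ on $\partial\D$, and Maxwell's equations hold in $\R^3$. The thermal field $\xi$ is centred and Gaussian, with
\begin{equation}\label{fdt}
\E\,\xi^a(t,x)\xi^b(r,x')=\vartheta\,\K(t,r)\,\delta_{ab}\,\delta(x-x'),
\end{equation}
where $\vartheta>0$ is the temperature. The fluctuation--dissipation relation is the occurrence of the same kernel $\K$ in \eqref{sys} and \eqref{fdt}. The constants $\alpha,\sigma\ge0$ describe additional losses. The case $\alpha=\sigma=0$, in which there is no smoothing at all, is included.

We prove that \eqref{sys} has global weak solutions for large data (Theorem \ref{main}). We also prove that for the memoryless equation all dissipative solutions tend weakly to zero as the noise becomes white (Theorem \ref{triv}).

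System \eqref{sys} is a singular stochastic PDE. The linear response $(-\Delta)^{-1}\xi$ has regularity just below $\frac12$, so the exchange energy diverges and neither $M\times\Delta M$ nor $M\times\xi$ is classically defined. The proof has two main steps. First, we construct a change of the unknown, $M=\Phi(t,x,v)$, which turns the energy into a coercive functional of $v\in H^1$. Secondly, we bound the work done by the time dependent noise. For $\alpha=0$ no dissipation is available to absorb this work. We use instead the fact that variations of the energy along rotations are exact time derivatives, however rough the rotation is in $x$.

The closest earlier results concern time independent white noise. For the Schr\"odinger equation with a white noise potential, the exponential transform of \cite{HL} leads to global solutions; see \cite{DW,GUZ,MZ}. Our map $\Phi$ is a sphere valued counterpart of that transform. A renormalised micromagnetic energy for a static two-dimensional model was constructed in \cite{IORT}, following \cite{IO}. We also borrow the scale by scale approach of \cite{Ku}, finite range decompositions \cite{BGM}, the use of target symmetries to exclude counterterms \cite{BGHZ}, and Young's summation argument \cite{Yo}. Theorem \ref{triv} is in the spirit of \cite{HRW}.

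The paper is organised as follows. Section 2 contains the definitions and the main results. In Section 3 we construct the renormalised energy. Section 4 introduces the approximating equations, and Section 5 gives the a priori estimates. In Section 6 we pass to the limit. Section 7 treats the equation without memory, and Section 8 completes the proof of the main result. Two auxiliary lemmata are proved in the Appendix.

We treat rectangular bodies only. We make no claim about uniqueness, which can fail for weak solutions already without noise \cite{AS}.

\section{Statement of the problem and formulation of the main results}

\begin{assumption}\label{ass}
The body is $\D=\prod_{i=1}^3(0,L_i)$, the time $T>0$ is arbitrary, and $\varphi\in C^2_0(\R^3)$. The kernel $\K$ is the covariance of a centred real Gaussian process on $[0,T]$ with paths of class $C^{1+\beta_0}$, for some $\beta_0>\frac14$.
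\end{assumption}

This covers the Lorentzian bath of \cite{ASH}, whose spectral density decays like $\omega^{-4}$, and every stationary bath with bounded spectrum. It does not cover the kernel $e^{-|t-r|}$. If $\K$ is admissible and $g$ is smooth, then $g(t)g(r)\K(t,r)$ is admissible. For $g(0)=0$ this describes a bath which is switched on at time zero.

\begin{notation}
\begin{enumerate}
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\D)$, or to $L^2(\R^3)$ for the electromagnetic fields. Repeated indices are summed. We write $\pi(z)=z/\sqrt{z\cdot z}$.
\item Functions on $\D$, and the noise, are extended by even reflection to the torus $\T=\R^3/\prod_i2L_i\mathbb Z$.
\item We fix exponents with
\begin{equation}\label{exps}
\tfrac14<\beta<\min(\beta_0,\tfrac12),\qquad \max(\tfrac14,1-2\beta)<s<s_1<\tfrac12 .
\end{equation}
\item Let $\varrho'$ be a smooth radial probability density supported in $\{|x|\le\frac12\}$. Let $\varrho'_n$ be its rescaling to length $\ell_n=2^{-n}$, and put
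\[\varrho_n=\varrho'_n*\varrho'_n,\qquad \xi^N=\varrho_{N+1}*\varrho_{N+2}*\cdots*\xi .\]
\item $\Z$ is the space of fields $\zeta(t,x,y)\in T_y\Sp$ of class $C^s(\overline\D;C^2(\Sp;C^\beta[0,T]))$. The subspace $\Z^1$ is defined with $C^1$ in place of $C^s$.
\item For a functional $\G$ on $H^1(\D;\Sp)$ and $\eta\in H^1\cap L^\infty$ with $\eta\cdot v=0$, we write $\G'(v)[\eta]=\frac{d}{d\eps}\G(\pi(v+\eps\eta))|_{\eps=0}$.
\end{enumerate}
\end{notation}

\begin{defn}[The regular part of the effective field]
After an integration by parts, the friction term in \eqref{sys} equals, up to a multiple of $M$,
\[\m(t)=\K(t,0)M(0)+\int_0^t\partial_r\K(t,r)M(r)\ud r .\]
We put $h=H-\varphi'(M)+\m$ on $\D$. Since $\partial_t\partial_r\K$ is continuous, $\m$ and $\partial_t\m$ are bounded when $|M|=1$.
\end{defn}

The singular part of the energy is
\[\En^N_t(u)=\tfrac12\|\nabla u\|^2-\langle\xi^N(t),u\rangle .\]
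The next result, proved in Section 3, gives it a limit.

\begin{prop}[Renormalised energy]\label{ren}
Almost surely there is $n_0$ such that for $n_0<N\le\infty$ there are maps $\Phi^N:[0,T]\times\T\times\Sp\to\Sp$, even in $x$, and functionals
\[\G^N_t(v)=\int_\D\Big(\tfrac12|D_y\Phi^N\nabla v|^2+\sum_{i<j}w^N_{ij}\,v\cdot(\partial_iv\times\partial_jv)+b^N_i\cdot\partial_iv+V^N\Big)\ud x,\]
with coefficients evaluated at $(t,x,v(x))$, which have the following properties.
\begin{enumerate}
\item[(i)] For $N<\infty$ there is $c_N\in C^1[0,T]$ such that
\begin{equation}\label{id}
\En^N_t\big(\Phi^N(t,\cdot,v)\big)=\G^N_t(v)+c_N(t),\qquad v\in H^1(\D;\Sp).
\end{equation}
\item[(ii)] $\Phi^N\in C^1(\T;C^4(\Sp;C^{1+\beta}))$ for $N<\infty$, and $\Phi^N\to\Phi^\infty$ in $C^s(\T;C^4(\Sp;C^{1+\beta}))$. The map $y\mapsto\Phi^N(t,x,y)-y$ has supremum and Lipschitz constant at most $\frac1{10}$.
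\item[(iii)] $(w^N,b^N,V^N)\to(w^\infty,b^\infty,V^\infty)$ in $C(\T;C^2(\Sp;C^1[0,T]))$. The part of the integrand which is quadratic in $\nabla v$ is at least $\frac14|\nabla v|^2$. For even $v$ each term of the integrand is even.
\item[(iv)] If $\K(0,0)=0$, then $\Phi^N(0,x,y)=y$.
\end{enumerate}
\end{prop}

By (ii), $\Phi^N(t,x,\cdot)$ is a diffeomorphism of $\Sp$. We omit the index $N=\infty$. In the variable $y$, the infinitesimal rotation with axis $z\in\R^3$ becomes
\[R^N(t,x,y)z=(D_y\Phi^N)^{-1}(z\times\Phi^N)\in T_y\Sp .\]
For $\psi\in C^1(\overline\D;\R^3)$ we have $R^N\psi\in\Z^1$ if $N<\infty$, and $R^N\psi\to R\psi$ in $\Z$.

\begin{problem}\label{prob}
Let $v_0\in H^1(\D;\Sp)$, $B_0,E_0\in L^2(\R^3)$, $f\in L^2((0,T)\times\D)$ and $\alpha,\sigma\ge0$. Solve \eqref{sys} with initial data $M_0=\Phi(0,\cdot,v_0)$, $B_0$, $E_0$.
\end{problem}

\begin{defn}[Weak solution]\label{sol}
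A weak solution of Problem \ref{prob} is a triple $(M,B,E)$ with these initial values such that:
\begin{enumerate}
\item[(a)] $M(t,x)=\Phi(t,x,v(t,x))$ with $v\in C([0,T];L^2)\cap L^\infty(0,T;H^1(\D;\Sp))$, and $\alpha\partial_tM\in L^2((0,T)\times\D)$.
\item[(b)] $B,E$ are weakly continuous in $L^2(\R^3)$ and satisfy Maxwell's equations in the sense of distributions.
\item[(c)] For every $t$, the functional
\[\Lambda_t(\zeta)=\int_0^t\G_r'(v(r))[\zeta(r,\cdot,v(r))]\ud r,\qquad\zeta\in\Z^1,\]
is continuous in the norm of $\Z$. Its extension to the closure of $\Z^1$ satisfies
\begin{equation}\label{weak}
\langle M(t)-M_0,\psi\rangle=\Lambda_t(R\psi)-\int_0^t\langle h-\alpha\partial_tM,\psi\times M\rangle\ud r,\qquad\psi\in C^1(\overline\D;\R^3).
\end{equation}
\end{enumerate}
\end{defn}

\begin{rem}
If $\xi$ is replaced by $\xi^N$, then by \eqref{id} the term $\Lambda_t(R\psi)$ becomes
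\[\int_0^t\big(\langle\partial_iM,\partial_i\psi\times M\rangle-\langle\xi^N,\psi\times M\rangle\big)\ud r .\]
So \eqref{weak} is then the usual weak form of \eqref{sys}, including the Neumann condition.
\end{rem}

\begin{thm}\label{main}
Under Assumption \ref{ass} there is an event of probability one on which the following holds for all data in Problem \ref{prob}.
\begin{enumerate}
\item[(i)] There exists a weak solution. It satisfies $|M|=1$ and $M\in C^{1/2}([0,T];L^2(\D))$.
\item[(ii)] Let $0<\alpha_N\to\alpha$. Let $(M^N,B^N,E^N)$ be any weak solutions of \eqref{sys} with noise $\xi^N$, damping $\alpha_N$ and initial data $(\Phi^N(0,\cdot,v_0),B_0,E_0)$, which satisfy the energy inequality \eqref{ei}. Then this sequence is relatively compact in $C([0,T];L^2\times H^{-1}_{loc}\times H^{-1}_{loc})$, and each limit point is a weak solution of Problem \ref{prob}.
\end{enumerate}
Moreover:
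\begin{enumerate}
\item[(iii)] Suppose $\K(0,0)=0$. Then every $M_0\in H^1(\D;\Sp)$ is admissible. For deterministic data, a solution can be realised as a non-anticipating process on an extension of the probability space: its restriction to $[0,t]$ is conditionally independent of $\xi$ given $\xi|_{[0,t]}$.
\end{enumerate}
\end{thm}

We turn to the bath without memory. Let $\lambda_1\in\R$, $\lambda_2>0$, $\kappa=\lambda_1^2+\lambda_2^2$, and $G(M)z=\lambda_1M\times z-\lambda_2M\times(M\times z)$. Let $W$ be a cylindrical Wiener process on $L^2(\R^3;\R^3)$. For $\chi\in C^\infty_0(\R^3)$ with $\int\chi=1$, put $\chi_\delta=\delta^{-3}\chi(\cdot/\delta)$. The equation of \cite{BGL}, with noise of correlation length $\delta$, is
\begin{equation}\label{brown}
\mathrm dM=G(M)\big(\Delta M-\varphi'(M)+H\big)\ud t+\sqrt\vartheta\,G(M)\circ\mathrm d(\chi_\delta*W),
\end{equation}
coupled with Maxwell's equations as in \eqref{sys}. The data $M_0\in H^1(\D;\Sp)$, $B_0,E_0,f$ are fixed and deterministic. As in \cite{BGL}, a weak martingale solution has $|M|=1$, the fields $M\times\Delta M$, $B$, $E$ are square integrable in all variables, and the It\^o form of \eqref{brown} holds in $L^2(\D)$. We call it \emph{dissipative} if, for $t\le T$,
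\begin{equation}\label{diss}
\lambda_2\E\!\int_0^t\!\|M\times\Delta M\|^2\le\tfrac12\|\nabla M_0\|^2+\sqrt\kappa\,\E\!\int_0^t\!\|M\times\Delta M\|\,\|H-\varphi'(M)\|+\kappa\vartheta|\D|\,t\int_{\R^3}|\nabla\chi_\delta|^2 .
\end{equation}
This is what It\^o's formula for the exchange energy gives when $M$ is smooth.

\begin{thm}\label{triv}
Let $0<\delta\le1$ and $\delta\le\vartheta\le\vartheta_0$. Every dissipative solution of \eqref{brown} satisfies
\[\E\int_0^T\langle M(t),\psi\rangle^2\ud t\le C\,\frac\delta\vartheta\,\|\psi\|^2,\qquad\psi\in L^2(\D;\R^3),\]
with $C$ independent of $\delta$, $\vartheta$ and the solution. In particular, at fixed temperature $M$ tends weakly to zero as $\delta\to0$.
\end{thm}

\section{Construction of the renormalised energy}

Choose $\mu\in(1+\beta,\min(2,1+\beta_0))$, and then $q$ so large that $\mu-1/q>1+\beta$ and $\frac12-3/q>s_1$. All dependence on time is measured in the Banach algebra
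\[\A=W^{\mu,q}(0,T;\mathbb C)\subset C^{1+\beta}[0,T].\]
The paths in Assumption \ref{ass} belong to $\A$. Since $\A$ is isomorphic to a subspace of an $L^q$ space, scalar $L^q$ inequalities for linear operators extend to $\A$-valued functions by Fubini's theorem.

Let $Q_r=\{y\in\mathbb C^3:y\cdot y=1,\ |\mathrm{Im}\,y|<r\}$ and $r_n=1-1/n$. We consider energies
\[I[a,S](v)=\int_\T\Big(\tfrac12|\nabla v|^2+a(x,v)[\nabla v,\nabla v]+b_i(x,v)\cdot\partial_iv+V(x,v)\Big)\ud x,\qquad S=(b,V),\]
where $a$ is a symmetric bilinear form. For each $x$, the coefficients are bounded holomorphic tangential tensor fields on $Q_{r_n}$ with components in $\A$, real for real $y$.

We write $|\cdot|_n$ for the supremum over $Q_{r_n}$ of the $\A$-norm, except that we rescale pairs:
\[|S|_n=\ell_n|b|_n+\ell_n^2|V|_n .\]
These norms are invariant under rotations of the sphere. With $\gamma=\frac18$, put
\[\hn{F}_n=\sup_x|F(x)|_n+\ell_n^\gamma\sup_{x\ne x'}\frac{|F(x)-F(x')|_n}{|x-x'|^\gamma},\qquad \|F\|_{q,n}=\Big(\int_\T|F|_n^q\Big)^{1/q}.\]

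\subsection{One step}

\begin{lem}\label{step}
There is $C_0$ such that the following holds for large $n$. If $\hn a_n+\hn S_n\le\eps\le n^{-C_0}$, then there are a tangent field $\eta(x,y)$, a form $a^+$ and a pair $Z$ such that $\Psi=\pi(y+\eta)$ satisfies
\begin{equation}\label{stepid}
I[a,S](\Psi(\cdot,v))=I[a^+,\varrho_n*S+Z](v),\qquad v\in H^1(\T;\Sp),
\end{equation}
and
\begin{equation}\label{stepb}
\hn\eta_{n-1}+\ell_n\hn{\nabla_x\eta}_{n-1}+\hn{a^+-a}_{n-1}\le n^{C_0}\hn S_n,\qquad \hn Z_{n-1}\le n^{C_0}\eps^2 .
\end{equation}
If $\delta$ denotes the difference of the objects for two such inputs, then
\begin{equation}\label{stepl}
\begin{aligned}
\|\delta\eta\|_{q,n-1}+\|\delta(a^+-a)\|_{q,n-1}&\le n^{C_0}\big(\|\delta S\|_{q,n}+\eps\|\delta a\|_{q,n}\big),\\
\|\delta Z\|_{q,n-1}&\le n^{C_0}\eps\big(\|\delta S\|_{q,n}+\|\delta a\|_{q,n}\big).
\end{aligned}
\end{equation}
The output at $x$ depends only on the input within distance $\ell_n$ of $x$. The construction commutes with rotations of $\Sp$ and with the coordinate reflections of $\T$. Finally, $\frac12|p|^2+a^+[p,p]$ is the pull-back under $\Psi(x,\cdot)$ of the sum of $\frac12|p|^2+a[p,p]$ and of 2-forms on $\Sp$ evaluated at the pairs $(p_i,p_j)$.
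\end{lem}

\begin{proof}
Write $\varrho=\varrho_n$ and $\ell=\ell_n$. Let $k$ be the Newton potential of the Dirac mass minus $\varrho$. Then $F-\varrho*F=-\Delta k*F$, and $k$ vanishes for $|x|>\ell$ because $\varrho$ is radial. Put
\[\eta=k*(\partial_jb_j-\nabla_yV),\qquad\Upsilon_{ij}=\partial_ik*b_j-\partial_jk*b_i .\]
We have
\[b_i-\varrho*b_i=\partial_j\Upsilon_{ij}-\partial_i(k*\partial_jb_j),\qquad V-\varrho*V=-\partial_i(\partial_ik*V).\]
For $u\in H^1(\T;\Sp)$ we integrate by parts, using
\[\int_\T\partial_i\big[(\partial_ik*V)(x,u)\big]=0,\qquad\int_\T\partial_j\big[\Upsilon_{ij}(x,u)\big]\cdot\partial_iu=0 .\]
The second identity follows from $\Upsilon_{ij}=-\Upsilon_{ji}$. Thus $I[a,S](u)$ is the integral of
\[\tfrac12|p|^2+a'[p,p]-\partial_i\eta\cdot p_i+(\varrho*b_i)\cdot p_i+\varrho*V,\qquad a'[p,p]=a[p,p]-D_y\Upsilon_{ij}[p_j]\cdot p_i,\]
at $y=u$, $p=\nabla u$. The term added to $a$ is a sum of 2-forms.

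Now substitute $u=\Psi(x,v)$, so that $\partial_iu=D_y\Psi\,\partial_iv+\partial_i\Psi$. This gives \eqref{stepid} with $Z=(b^e,V^e)$ and
\begin{align*}
a^+[p,p]&=\tfrac12\big(|D_y\Psi p|^2-|p|^2\big)+a'(\Psi)[D_y\Psi p,D_y\Psi p],\\
b^e_i\cdot p_i&=\big(\partial_i\Psi-(\partial_i\eta)(\Psi)+(\varrho*b_i)(\Psi)\big)\cdot D_y\Psi p_i-(\varrho*b_i)\cdot p_i+2a'(\Psi)[\nabla_x\Psi,D_y\Psi p],\\
V^e&=\tfrac12|\nabla_x\Psi|^2+a'(\Psi)[\nabla_x\Psi,\nabla_x\Psi]+\big((\varrho*b_i)(\Psi)-(\partial_i\eta)(\Psi)\big)\cdot\partial_i\Psi+(\varrho*V)(\Psi)-\varrho*V .
\end{align*}
Here $|p|^2$ is continued holomorphically as $p\cdot p$.

At each $x$, these expressions depend only on
\[U=(a,\ \eta,\ \ell\nabla_x\eta,\ \Upsilon,\ \ell\varrho*b,\ \ell^2\varrho*V)(x,\cdot).\]
Divide the gap $r_n-r_{n-1}\ge n^{-2}$ into a bounded number of equal parts, and use one part for each operation. By Lemma \ref{subst}, the maps $U\mapsto a^+-a$ and $U\mapsto(\ell b^e,\ell^2V^e)$ are holomorphic and bounded on a ball of radius $n^{-C}$. The first vanishes when $\eta=\Upsilon=0$. The second vanishes to second order at $U=0$, because $\partial_i\Psi=\partial_i\eta$ to first order. By Cauchy's estimates, on half that ball:
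\begin{itemize}
\item the first map is Lipschitz with constant $n^C$, and with constant $n^C|(\eta,\Upsilon)|$ in the variable $a$;
\item the second map is Lipschitz with constant $n^C|U|$.
\end{itemize}

It remains to estimate the components of $U$ other than $a$, which are linear in $S$. By the Schauder estimate for the Newton potential, their scaled H\"older norms are at most $n^C\hn S_n$. By the Calder\'on--Zygmund inequality, applied for each $y$ and followed by the last estimate of Lemma \ref{subst}, their $L^q$ norms are at most $n^C\|S\|_{q,n}$. This proves \eqref{stepb} and \eqref{stepl}. The remaining statements can be read off from the formulae.
\end{proof}

\subsection{Iteration}

Put $\eps_n=2^{-s_1n}$. Let $\tau_n$ be the radial retraction onto the ball $\{|S|_n\le\eps_n\}$. It is 2-Lipschitz and is applied pointwise in $x$. Let $n_*$ be a large deterministic integer and fix $N\ge n_*$.

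We start with $a_N=0$ and $Z_m=0$ for $m>N$. For $n=N,N-1,\dots,n_*$ define
\begin{equation}\label{lin}
\begin{gathered}
S_n=(0,-\xi^n\cdot y)+\sum_{m>n}\varrho_{n+1}*\cdots*\varrho_{m-1}*Z_m,\qquad Y_n=\varrho'_{n+1}*S_{n+1},\\
\widetilde S_n=\varrho'_{n+1}*\tau_n(Y_n)+Z_{n+1}.
\end{gathered}
\end{equation}
The first formula is also used for $n=N+1$, and an empty convolution product is the identity. Apply Lemma \ref{step} to $(a_n,\widetilde S_n)$, with output $(\eta_n,a^+,Z)$, and put
\[a_{n-1}=a^+,\qquad Z_n=Z-\E Z .\]
Note that $S_{n-1}=\varrho_n*S_n+Z_n$, and that $\widetilde S_n=S_n$ if $\sup_x|Y_n|_n\le\eps_n$.

The lemma applies at every step, because deterministically
\begin{equation}\label{det}
\hn{a_n}_n\le n^{C_0+1}\eps_n,\qquad\hn{Z_{n+1}}_n\le\eps_n,\qquad\hn{\widetilde S_n}_n\le C\eps_n .
\end{equation}
Indeed, the third bound follows from the second. If all three hold at level $n$, then \eqref{stepb} gives
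\[\hn{a_{n-1}}_{n-1}\le2^\gamma n^{C_0+1}\eps_n+Cn^{C_0}\eps_n,\qquad \hn{Z_n}_{n-1}\le n^C\eps_n^2 .\]
Since $\gamma<s_1$, this closes the induction for large $n_*$.

By induction, $Z_m(x)$ depends only on the noise within distance $2\ell_m$ of $x$. The whole recursion commutes with $\xi\mapsto O\xi$ for $O\in SO(3)$, and this map preserves the law of $\xi$. Hence the subtracted mean $\E Z$ is invariant under rotations of $\Sp$. An invariant tangent field on $\Sp$ is zero and an invariant function is constant. Therefore
\begin{equation}\label{mean}
\text{subtracting $\E Z$ changes the energy by a function of $t$ alone.}
\end{equation}
This is the reason why the equation needs no counterterm.

\begin{lem}\label{prob-lem}
Almost surely there is $n_0\ge n_*$ such that $\sup_x|Y_n|_n\le\eps_n$ for all $N\ge n\ge n_0$. Moreover, for each fixed $n\ge n_*$, almost surely $a_n$, $\widetilde S_n$ and $\eta_n$ converge uniformly as $N\to\infty$.
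\end{lem}

\begin{proof}
Let $\delta$ denote the difference between the recursions started at $N+1$ and at $N$. Let $d_n,e_n,y_n$ be the $L^q(\Omega)$ norms of $\|\delta a_n\|_{q,n}$, $\|\delta Z_{n+1}\|_{q,n}$ and $\|\delta Y_n\|_{q,n}$. Then
\[d_N\le N^{C}\eps_N,\qquad e_N\le N^C\eps_N^2,\qquad y_N=0 .\]
By \eqref{stepl} and \eqref{det},
\begin{equation}\label{rec}
d_{n-1}\le(1+n^C\eps_n)d_n+n^C(y_n+e_n),\qquad e_{n-1}\le n^C\eps_n(d_n+y_n+e_n).
\end{equation}
The field $\delta Y_n$ is a sum over $j>n$ of averages of $\delta Z_{j+1}$ at scale $\ell_n$. By Lemma \ref{avg}, applied for each $y$, such an average gains the factor $2^{-3(j-n)/2}$. Passing from $|\cdot|_j$ to $|\cdot|_n$ loses at most $4^{j-n}$. With Lemma \ref{subst} we obtain
\begin{equation}\label{rec2}
y_n\le n^C\sum_{j=n+1}^N2^{(j-n)/2}e_j .
\end{equation}
The same bound holds for $\ell_n\nabla_x\delta Y_n$.

Put $\nu=\frac12(s_1-\frac14)>0$ and $X_n=2^{-\nu N-n/4}$. We claim that $d_n,e_n,y_n\le X_n$. This holds for $n=N$. Suppose it holds at all levels $j\ge n$. Then \eqref{rec} and the bound on $e_N$ give $e_j\le j^C\eps_jX_j$ for $n-1\le j\le N$. Since $s_1+\frac14>\frac12$, the sum in \eqref{rec2} is controlled by its first term, so
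\begin{equation}\label{yb}
y_j\le j^C\eps_jX_j,\qquad j\ge n-1 .
\end{equation}
Hence $d_{n-1}\le(1+n^C\eps_n)X_n\le X_{n-1}$. The exponents $C$ do not change along the induction, so the claim follows for large $n_*$.

For $N=n$ the field $Y_n$ is a convolution of white noise. Hence $|Y_n(x)|_n$ and $\ell_n|\nabla_xY_n(x)|_n$ have $L^q(\Omega)$ norms at most $C\ell_n^2\ell_n^{-3/2}=C\ell_n^{1/2}$. We add the differences \eqref{yb} over $N\ge n$ and use the Sobolev embedding on cubes of size $\ell_n$. This gives
\[\Big\|\sup_{N\ge n}\sup_x|Y_n|_n\Big\|_{L^q(\Omega)}\le C\ell_n^{1/2-3/q}.\]
Since $\frac12-3/q>s_1$, the first assertion follows from the Borel--Cantelli lemma.

The bounds $X_n$ are summable in $N$. So $a_n$ and $\widetilde S_n$, and by \eqref{stepl} also $\eta_n$, converge almost surely in $L^q(\T)$. They are bounded in $C^\gamma$ by \eqref{det} and \eqref{stepb}, so the convergence is uniform.
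\end{proof}

\begin{proof}[Proof of Proposition \ref{ren}]
Take $n_0$ from Lemma \ref{prob-lem}, enlarged so that $\sum_{n\ge n_0}n^{C_0+2}\eps_n$ is less than a small absolute constant. For $N>n_0$ let $\Psi_n=\pi(y+\eta_n)$ and
\[\Phi^N=\Psi_N\circ\cdots\circ\Psi_{n_0+1},\]
the composition being taken in $y$. Since $\widetilde S_n=S_n$ for $n\ge n_0$, \eqref{stepid} and \eqref{mean} show that $I[0,S_N](\Phi^N(\cdot,v))-I[a_{n_0},S_{n_0}](v)$ depends only on $t$. For even $v$ all integrands are even. We restrict them to $\D$ and obtain \eqref{id}. The form of the quadratic part follows from the last statement of Lemma \ref{step}, and its coercivity from \eqref{det}.

Let $\Phi_{(n)}=\Psi_n\circ\cdots\circ\Psi_{n_0+1}$. In the norm of $\A$-valued holomorphic functions on $Q_{1/4}$, Lemma \ref{subst} and \eqref{stepb} give
\[|\Phi_{(n)}-\Phi_{(n-1)}|\le Cn^{C_0}\eps_n,\qquad|\nabla_x\Phi_{(n)}|\le(1+Cn^{C_0}\eps_n)|\nabla_x\Phi_{(n-1)}|+Cn^{C_0}\eps_n/\ell_n .\]
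Hence $|\nabla_x\Phi_{(n)}|\le Cn^{C_0}\eps_n/\ell_n$. By interpolation, the increments $\Phi_{(n)}-\Phi_{(n-1)}$ are summable in $C^{s'}$ for every $s'<s_1$, uniformly in $N$. Each increment converges uniformly as $N\to\infty$, by Lemma \ref{prob-lem}. This proves (ii).

The same lemma gives the convergence of $a_{n_0}$ and $S_{n_0}$, and hence (iii). If $\K(0,0)=0$, then $\xi(0)=0$, and by induction all the fields vanish at $t=0$. This proves (iv).
\end{proof}

\section{The approximating equations}

In this section the noise is $\xi^N$ with $N<\infty$, and the magnetisation is denoted by $u$. The total energy is
\[\mathcal W(t)=\En^N_t(u)+\int_\D\varphi(u)-\langle\m,u\rangle+\tfrac12\|H\|^2+\tfrac12\|E\|^2 .\]

\begin{lem}\label{app}
Let $\alpha>0$ and $u(0)\in H^1(\D;\Sp)$. There are $u\in L^\infty(0,T;H^1(\D;\Sp))$ with $\partial_tu\in L^2((0,T)\times\D)$, and weakly continuous $B,E$ solving Maxwell's equations, with the given initial values, such that
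\begin{equation}\label{eq}
(\En^N_t)'(u)[\eta]=\langle\mathfrak f,\eta\rangle,\qquad\mathfrak f:=h-\alpha\partial_tu-u\times\partial_tu,
\end{equation}
for almost every $t$ and all $\eta\in H^1\cap L^\infty$ with $\eta\cdot u=0$, and such that for every $t$
\begin{equation}\label{ei}
\mathcal W(t)+\alpha\int_0^t\|\partial_tu\|^2\le\mathcal W(0)-\int_0^t\big(\langle\partial_t\xi^N+\partial_t\m,u\rangle+\langle f,E\rangle\big).
\end{equation}
\end{lem}

\begin{proof}
We follow the penalisation method of \cite{AS,CF}. Project the equation
\[\alpha\partial_tu+u\times\partial_tu=\Delta u-\epsilon^{-2}(|u|^2-1)u+\xi^N+h\]
on the first $n$ Neumann eigenfunctions. Let $(H,E)$ be the mild solution of the linear Maxwell system with source $-(\partial_t\overline u,\overline f)$. The operator acting on $\partial_tu$ is $\alpha$ plus a skew-symmetric matrix. So this is a Volterra system with a unique local solution, which depends only on the past of the noise.

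Testing with $\partial_tu$ and adding the Maxwell energy balance gives \eqref{ei}, with the penalty $\frac1{4\epsilon^2}\int(|u|^2-1)^2$ added to $\mathcal W$. The terms containing $\xi^N$ and $\m$ are at most quadratic in $\sup_{r\le t}\|u(r)\|$, so they are controlled by the penalty. Gronwall's inequality gives global existence and bounds in the stated spaces.

Let $n\to\infty$. Then take the vector product of the equation with $u$, which removes the penalty, and let $\epsilon\to0$. In both limits $u$ converges strongly in $C([0,T];L^4)$, while $\nabla u$, $\partial_tu$, $H$ and $E$ converge weakly. This is enough for every term, and \eqref{ei} survives by lower semicontinuity. The limit has $|u|=1$ and satisfies the usual weak form of \eqref{sys} for test functions in $H^1$. The test function $u\times\eta$ gives \eqref{eq}.
\end{proof}

\section{A priori estimates}

Fix a realisation for which Proposition \ref{ren} holds. Let $(u,B,E)$ be as in Lemma \ref{app}, with $0<\alpha\le\alpha_0$ and $u(0)=\Phi^N(0,\cdot,v_0)$. Define $v$ by $u=\Phi^N(t,x,v)$. In this section we omit the index $N$. The constants do not depend on $N$, on $\alpha$ or on the solution.

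For an interval $J$ and a bounded field $\eta(r,x)$ tangent at $v(r,x)$, put
\[\Lambda_J(\eta)=\int_J\langle\mathfrak f,D_y\Phi\,\eta\rangle\ud r .\]
For $\zeta\in\Z$ we write $\Lambda_J(\zeta)$ for the value at $\eta=\zeta(r,x,v(r,x))$. For an interval $I$ let
\[A_I^2=1+\sup_I\big(\|\nabla v\|^2+\|h\|^2\big)+\alpha\int_I\|\partial_tu\|^2 .\]

There are two ways to evaluate $\Lambda_J$ for $J=[t,t']\subset I$. First, \eqref{eq} and \eqref{id} give $\langle\mathfrak f,D_y\Phi\,\eta\rangle=\G_r'(v)[\eta]$ when $\eta(r)\in H^1\cap L^\infty$. Hence
\begin{equation}\label{way1}
|\Lambda_J(\eta)|\le C|J|\sup_J\big(A_I\|\nabla\eta\|+A_I^2\|\eta\|_{L^\infty}\big).
\end{equation}
Secondly, let $z\in L^\infty(\D;\R^3)$ be independent of time. Then $D_y\Phi\,Rz=z\times u$, and
\begin{equation}\label{way2}
\Lambda_J(Rz)=\langle z,u(t')-u(t)\rangle+\int_J\langle h-\alpha\partial_tu,z\times u\rangle\ud r .
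\end{equation}
The next lemma splits a H\"older field into parts of these two kinds.

\begin{lem}\label{key}
There are $C,\delta_0>0$ such that, if $|I|\le\delta_0$, then
\begin{align}
\|u(t')-u(t)\|+\|v(t')-v(t)\|&\le CA_I|t'-t|^{1/2},&&t,t'\in I,\label{hold}\\
|\Lambda_I(\zeta)|&\le C\|\zeta\|_\Z\big(|I|A_I^2+|I|^{1/2}A_I\big),&&\zeta\in\Z.\label{work}
\end{align}
\end{lem}

\begin{proof}
Write $A=A_I$. Let $\Gamma$ be one plus the sum of the $\frac12$-H\"older constants of $u,v:I\to L^2$. It is finite because $\partial_tu\in L^2$. Let $J=[t,t']\subset I$ and $\ell=|J|^{1/2}\le1$. Take $\zeta\in\Z$ and $z_0\in H^1(\D;\R^3)$ with
\[\|\zeta\|_\Z\le1,\qquad|z_0|\le2,\qquad\|\nabla z_0\|\le2A,\]
and put $\Sigma=\|\zeta\|_\Z+\|z_0\|$. We shall prove
\begin{equation}\label{master}
\big|\Lambda_J(\zeta)-\langle z_0,u(t')-u(t)\rangle\big|\le C\big(\ell^2A(A+\Gamma)+\ell^{2+s}\Gamma^2+\ell(A+\ell^s\Gamma)\Sigma\big).
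\end{equation}

\emph{Step 1: the decomposition.} Let $l_j=2^{-j}\ell$, and let $\zeta_j,R_j$ be the mollifications of $\zeta,R$ in $x$ at scale $l_j$. By Proposition \ref{ren}(ii), $R_j$ is within $\frac12$ of the map $z\mapsto z\times y$. So its restriction to $T_y\Sp$ has a bounded inverse $R_j^{-1}$. For $j\ge1$ put
\[\Theta_j(r,x,y,z)=R_j^{-1}\big(\zeta_j-\zeta_{j-1}-(R_j-R_{j-1})z\big).\]
For bounded $z$, the function $\Theta_j$ and its derivatives of order at most two in $(y,z)$ are $O(l_j^s)$ in $C^\beta[0,T]$. Their $x$-gradients are $O(l_j^{s-1})$.

Divide $J$ into $4^j$ equal intervals of length $l_j^2$, called intervals of level $j$. Let $[r]_j$ be the left endpoint of the one containing $r$. Define
\[\theta_j(r,x)=\Theta_j\big([r]_j,x,v([r]_j,x),z_{j-1}(r,x)\big),\qquad z_j=z_{j-1}+\theta_j .\]
These functions are constant in time on intervals of level $j$. By induction,
\begin{equation}\label{zb}
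|z_j|\le C(\|\zeta\|_\Z+|z_0|),\qquad|\theta_j|\le Cl_j^s(\|\zeta\|_\Z+|z_0|).
\end{equation}
The chain rule gives
\[|\nabla z_j|\le(1+Cl_j^s)|\nabla z_{j-1}|+Cl_j^{s-1}+Cl_j^s|\nabla v([r]_j)| .\]
Therefore
\begin{equation}\label{gz}
|\nabla z_j|\le Cl_j^{s-1}+g_j,\qquad\text{where }\|g_j(r)\|\le CA .
\end{equation}

Let $\eta_j=\zeta_j-R_jz_j$, evaluated at $(r,x,v(r,x))$. As $j\to\infty$, $\eta_j+Rz_j\to\zeta$ uniformly. Since $\mathfrak f\in L^2$,
\begin{equation}\label{split}
\Lambda_J(\zeta)=\Lambda_J(\eta_0)+\sum_{j\ge1}\Lambda_J(\eta_j-\eta_{j-1})+\lim_{j\to\infty}\Lambda_J(Rz_j).
\end{equation}

\emph{Step 2: the $H^1$ part.} We have $|\eta_0|\le C$ and $\|\nabla\eta_0\|\le C(A+\ell^{s-1}\Sigma)$. So \eqref{way1} gives
\[|\Lambda_J(\eta_0)|\le C(\ell^2A^2+\ell^{1+s}A\Sigma).\]
By the definition of $\theta_j$,
\[\eta_j-\eta_{j-1}=R_j(r,x,v(r))\big[\Theta_j(r,x,v(r),z_{j-1})-\Theta_j([r]_j,x,v([r]_j),z_{j-1})\big].\]
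Put $D=|v(r)-v([r]_j)|+|r-[r]_j|^\beta$. Then $D\le C$ and $\|D\|\le C(\Gamma l_j+l_j^{2\beta})$. The bracket and its $z$-derivative are $O(l_j^sD)$, and its partial $x$-gradient is $O(l_j^{s-1}D)$. Hence $|\eta_j-\eta_{j-1}|\le Cl_j^s$ and
\[|\nabla(\eta_j-\eta_{j-1})|\le Cl_j^{s-1}D+Cl_j^s\big(|\nabla v(r)|+|\nabla v([r]_j)|+D|\nabla z_{j-1}|\big).\]
By \eqref{gz},
\[\|\nabla(\eta_j-\eta_{j-1})\|\le Cl_j^s(A+\Gamma)+Cl_j^{s+2\beta-1}.\]
This is summable by \eqref{exps}. So by \eqref{way1} the series in \eqref{split} is at most $C\ell^2A(A+\Gamma)$ in absolute value.

\emph{Step 3: the rotations.} Apply \eqref{way2} on each interval of level $j$. By \eqref{zb} and the Cauchy--Schwarz inequality, the integral terms add up to at most $C\ell A\Sigma$. The other terms add up to
\[\langle z_0,u(t')-u(t)\rangle+\sum_{k=1}^jP_k^k,\qquad\text{where}\quad P_k^i=\sum_{[r,r']\text{ of level }i}\langle\theta_k(r),u(r')-u(r)\rangle .\]
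By \eqref{zb}, $|P_k^0|\le Cl_k^s\Sigma\Gamma\ell$.

For $1\le i\le k$, let $r$ be the left endpoint of an interval of level $i$, and let $\bar r=[r]_{i-1}$. Then $z_{i-1}(r)=z_{i-1}(\bar r)$, and both points are left endpoints at all levels $m\ge i$. With $\bar D=|v(r)-v(\bar r)|+|r-\bar r|^\beta$ we therefore have
\[|\theta_m(r)-\theta_m(\bar r)|\le Cl_m^s\big(\bar D+|z_{m-1}(r)-z_{m-1}(\bar r)|\big),\qquad m\ge i .\]
Induction on $m$ gives $|\theta_k(r)-\theta_k(\bar r)|\le Cl_k^s\bar D$. Now $P_k^i-P_k^{i-1}$ is the sum of the $4^i$ terms $\langle\theta_k(r)-\theta_k(\bar r),u(r')-u(r)\rangle$. Since $4^il_i^2=\ell^2$ and $2\beta<1$,
\[|P_k^i-P_k^{i-1}|\le C4^il_k^s(\Gamma l_i+l_i^{2\beta})\Gamma l_i\le C\ell^2\big(l_k^s\Gamma^2+l_k^{s+2\beta-1}\Gamma\big).\]
Summing over $i\le k$ and then over $k$, we get
\[\sum_k|P_k^k|\le C\big(\ell^{1+s}\Gamma\Sigma+\ell^{2+s}\Gamma^2+\ell^2\Gamma\big).\]
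This proves \eqref{master}.

\emph{Step 4: conclusion.} Take $\zeta=0$ and $z_0=v(t')-v(t)$, so that $\Sigma\le\Gamma\ell$. By Proposition \ref{ren}(ii),
\[\langle z_0,u(t')-u(t)\rangle\ge\tfrac9{10}\|z_0\|^2-C\ell^2\|z_0\|,\qquad\|u(t')-u(t)\|\le2\|z_0\|+C\ell^2 .\]
Divide \eqref{master} by $\ell^2$ and take the supremum over $J$. This gives
\[\Gamma^2\le C\big(A^2+A\Gamma+|I|^{s/2}\Gamma^2\big).\]
For small $\delta_0$ it follows that $\Gamma\le CA$, which is \eqref{hold}. Then \eqref{master} with $z_0=0$ and $J=I$ gives \eqref{work}.
\end{proof}

\begin{prop}\label{apriori}
We have
\[\sup_{t\le T}\big(\|\nabla v\|^2+\|B\|^2+\|E\|^2\big)+\alpha\int_0^T\|\partial_tu\|^2\le C .\]
Moreover $u$ and $v$ are bounded in $C^{1/2}([0,T];L^2)$, and $|\Lambda_{[0,t]}(\zeta)|\le C\|\zeta\|_\Z$ for all $t\le T$ and $\zeta\in\Z$.
\end{prop}

\begin{proof}
Differentiate \eqref{id} in $t$ with $v$ fixed. This gives
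\[-\langle\partial_t\xi^N,u\rangle=c_N'+(\partial_t\G_t)(v)-(\En_t)'(u)[\partial_t\Phi(t,\cdot,v)].\]
By \eqref{eq}, the time integral of the last term is $-\Lambda_{[0,t]}(\zeta^*)$, where $\zeta^*=(D_y\Phi)^{-1}\partial_t\Phi$. By Proposition \ref{ren}, $\|\zeta^*\|_\Z\le C$ and $|(\partial_t\G_t)(v)|\le C(1+\|\nabla v\|^2)$.

Insert this in \eqref{ei} and use \eqref{id} at times $0$ and $t$. The function $c_N$ cancels. Put
\[X(t)=\|\nabla v\|^2+\|B\|^2+\|E\|^2+\alpha\int_0^t\|\partial_tu\|^2 .\]
The coercivity of $\G$ gives
\[X(t)\le C+C\int_0^tX+C|\Lambda_{[0,t]}(\zeta^*)| .\]
Divide $[0,T]$ into intervals $I_1,I_2,\dots$ of length $\delta\le\delta_0$, and let $X_k=\sup_{I_k}X$, which is finite. Since $A_{I_k}^2\le C(1+X_k)$, \eqref{work} yields
\[X_k\le Ck+C'\delta\sum_{j\le k}X_j,\]
with $C'$ independent of $\delta$. Choose $C'\delta\le\frac12$ and argue by induction on $k$. The remaining assertions now follow from Lemma \ref{key}.
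\end{proof}

\section{The existence of a weak solution}

Let $(M^N,B^N,E^N)$ be as in Theorem \ref{main}(ii). Let $v^N$, $h^N$ and $\Lambda^N_t=\Lambda_{[0,t]}$ be the corresponding objects of Section 5.

By Proposition \ref{apriori} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $v^N\to v$ in $C([0,T];L^2)$, and weakly in $H^1$ for each $t$. Then
\[M^N\to M:=\Phi(\cdot,\cdot,v)\quad\text{in }C([0,T];L^2).\]
By Maxwell's equations we may also assume that $(B^N,E^N)\to(B,E)$ in $C([0,T];H^{-1}_{loc})$, and weakly in $L^2$ for each $t$. Finally, $\alpha_N\partial_tM^N\to\alpha\partial_tM$ weakly in $L^2$. If $\alpha=0$, this is because its norm is $O(\alpha_N^{1/2})$. Thus (a) and (b) of Definition \ref{sol} hold.

The first variation of $\G$ is quadratic in $\nabla v$ and is not weakly continuous. The next lemma shows that the defect is small near rotations.

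\begin{lem}\label{limit}
For $\zeta\in\Z^1$ and $\psi\in C^1(\overline\D;\R^3)$,
\[\limsup_{N\to\infty}|\Lambda^N_t(\zeta)-\Lambda_t(\zeta)|\le C\|\zeta-R\psi\|_\Z .\]
\end{lem}

\begin{proof}
We have $\Lambda_t^N(\zeta)=\int_0^t(\G_r^N)'(v^N)[\zeta(r,\cdot,v^N)]\ud r$. The coefficients of $\G^N$ converge uniformly together with their $y$-derivatives, so we may replace $\G^N$ by $\G$. The integrand of $\G_r'(v)[\zeta(r,\cdot,v)]$ is the sum of three terms.

The first is affine in $\nabla v$, with bounded coefficients which are continuous in $v$. It passes to the limit.

The second is the Lie derivative along $\zeta(r,x,\cdot)$ of the 2-forms with densities $w_{ij}$. A 2-form on $\Sp$ is closed, so its Lie derivative is exact. This term is therefore a sum of expressions $\mathrm d_y\theta(x,v)(\partial_iv,\partial_jv)$, where the 1-form $\theta$ is continuous in $x\in\T$ with values in $C^1(\Sp)$. By evenness we may integrate over $\T$. If $\theta$ is smooth in $x$, then
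\[\int_\T\mathrm d_y\theta(x,v)(\partial_iv,\partial_jv)=\int_\T\big((\partial_j\theta)(x,v)\cdot\partial_iv-(\partial_i\theta)(x,v)\cdot\partial_jv\big),\]
which is weakly continuous on $H^1$. By uniform approximation the same is true for general $\theta$. So this term also passes to the limit.

The third is half the Lie derivative along $\zeta(r,x,\cdot)$ of the metric $|D_y\Phi\,p|^2$. For fixed $(r,x)$, the field $R\psi$ is a Killing field of this metric. So we may replace $\zeta$ by $\zeta-R\psi$, and the term is at most $C\|\zeta-R\psi\|_\Z|\nabla v|^2$ in absolute value. The same bound holds with $v^N$ in place of $v$. Proposition \ref{apriori} completes the proof.
\end{proof}

\begin{prop}\label{exist}
The triple $(M,B,E)$ is a weak solution of Problem \ref{prob}.
\end{prop}

\begin{proof}
Lemma \ref{limit} with $\psi=0$ and Proposition \ref{apriori} give $|\Lambda_t(\zeta)|\le C\|\zeta\|_\Z$ on $\Z^1$. So $\Lambda_t$ extends to the closure of $\Z^1$, which contains $R\psi$. For fixed $K<\infty$,
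\[|\Lambda_t^N(R^N\psi)-\Lambda_t(R\psi)|\le|\Lambda_t^N(R^N\psi-R^K\psi)|+|(\Lambda_t^N-\Lambda_t)(R^K\psi)|+|\Lambda_t(R^K\psi-R\psi)| .\]
As $N\to\infty$, the upper limit of each term is at most $C\|R^K\psi-R\psi\|_\Z$. Letting $K\to\infty$ we obtain $\Lambda^N_t(R^N\psi)\to\Lambda_t(R\psi)$.

It remains to pass to the limit in \eqref{way2} with $z=\psi$. This is possible because $h^N-\alpha_N\partial_tM^N$ converges weakly and $M^N$ converges strongly. The result is \eqref{weak}.
\end{proof}

\section{The equation without memory}

\begin{proof}[Proof of Theorem \ref{triv}]
Let $g=\kappa\vartheta\int\chi_\delta^2=c\,\vartheta\delta^{-3}$. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$ and $G_a(M)=G(M)e_a$. A direct computation on $\Sp$ gives
\[\sum_aG_a'(M)G_a(M)=-2\kappa M,\qquad\sum_a|G_a(M)|^2=2\kappa .\]
So the It\^o form of \eqref{brown} is
\begin{equation}\label{ito}
\mathrm dM=-gM\ud t+\mathrm dZ,\qquad\mathrm dZ=F\ud t+\mathrm d\mathcal N,
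\end{equation}
where $F=G(M)(\Delta M-\varphi'(M)+H)$. The martingale $\mathcal N$ has quadratic variation $2g|\D|t$ in $L^2(\D)$, and the quadratic variation of $\langle\mathcal N,\psi\rangle$ grows at rate at most $C\vartheta\|\psi\|^2$.

Put $\mathfrak D(t)=\E\int_0^t\|F\|^2$. By \eqref{diss} and Young's inequality,
\begin{equation}\label{D1}
\mathfrak D(t)\le C\Big(1+\vartheta\delta^{-5}+\int_0^t\E\|H\|^2\Big).
\end{equation}
Let $U$ be the contraction semigroup of the Maxwell system for $(H,E)$. The magnetisation enters Duhamel's formula through $\int_0^tU(t-r)(\mathrm d\overline M(r),0)$. By \eqref{ito},
\[M(r)=e^{-gr}M_0+\int_0^re^{-g(r-r')}\ud Z(r').\]
By the stochastic Fubini theorem, the Duhamel term is therefore the sum of a term of norm at most $\|M_0\|$ and of
\[\int_0^t\Big(U(t-r')-\int_{r'}^tge^{-g(r-r')}U(t-r)\ud r\Big)(\mathrm d\overline Z(r'),0).\]
The operator in brackets has norm at most $2$. Hence $\E\|H(t)\|^2\le C(1+g+\mathfrak D(t))$. Together with \eqref{D1} and Gronwall's inequality, this gives $\mathfrak D(T)\le C\vartheta\delta^{-5}$.

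Finally, pair the formula for $M(r)$ with $\psi$. Young's convolution inequality and the It\^o isometry give
\[\E\int_0^T\langle M,\psi\rangle^2\le C\|\psi\|^2\Big(\frac1g+\frac{\mathfrak D(T)}{g^2}+\frac\vartheta g\Big)\le C\,\frac\delta\vartheta\,\|\psi\|^2 .\qedhere\]
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Take the event of Proposition \ref{ren}. It does not depend on the data.

(ii) This was proved in Section 6; see Proposition \ref{exist}.

(i) Apply (ii) to the solutions given by Lemma \ref{app} with $\alpha_N=\alpha+1/N$. The H\"older regularity follows from Proposition \ref{apriori}.

(iii) By Proposition \ref{ren}(iv), $\Phi^N(0,\cdot,v_0)=v_0$ for all $N$. Let $\mathcal X$ be the Polish space in (ii). The Galerkin approximations in the proof of Lemma \ref{app} are $\mathcal X$-valued random variables adapted to the noise. For fixed $N$ and each realisation, their iterated limit points, as $n\to\infty$ and then $\epsilon\to0$, form a random compact set $\mathcal S_N$ of solutions as in that lemma.

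Choose deterministic $\epsilon$ and $n$, depending on $N$, so that the corresponding approximation $X_N$ is within $2^{-N}$ of $\mathcal S_N$ with probability at least $1-2^{-N}$. By (ii) and the Borel--Cantelli lemma, almost surely $(X_N)$ is relatively compact, and its set $\mathcal S$ of limit points consists of weak solutions.

It follows that the laws of $X_N$ are tight. So a subsequence converges stably to a probability measure on $\Omega\times\mathcal X$. Testing with $\min(1,\operatorname{dist}(X,\mathcal S))$ shows that under this measure $X$ is almost surely a weak solution. Let $F$ be a bounded continuous function of $X|_{[0,t]}$, and let $Y$ be a bounded function of $\xi$. By adaptedness,
\[\E\big[F(X_N)\big(Y-\E[Y\mid\xi|_{[0,t]}]\big)\big]=0 .\]
This identity passes to the limit and gives the conditional independence.
\end{proof}

\section{Appendix: Proofs of some auxiliary results}

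The first lemma is used throughout Section 3.

\begin{lem}\label{subst}
Let $\frac14\le r'<r\le1$, and let $F:Q_r\to\A$ be holomorphic with $\|F\|_\A\le1$. There are $c,C>0$, independent of $r,r'$ and $F$, such that the following holds. For $y\in Q_{r'}$ and $z\in\A^3$ with $\|z\|\le c(r-r')$, the function $t\mapsto F(\pi(y+z(t)))(t)$ belongs to $\A$, has norm at most $C$, and depends holomorphically on $(y,z)$. Moreover, for every holomorphic $F:Q_r\to\A$,
\[\sup_{Q_{r'}}\|D_yF\|_\A\le\frac C{r-r'}\sup_{Q_r}\|F\|_\A,\qquad\sup_{Q_{r'}}\|F\|_\A\le\frac C{(r-r')^{4/q}}\|F\|_{L^q(Q_r;\A)} .\]
\end{lem}

\begin{proof}
The map $w\mapsto F(\pi(y+w))$ is holomorphic and bounded on a polydisc in $\mathbb C^3$ of radius $c'(r-r')$. By Cauchy's estimates, its Taylor coefficient with multi-index $k$ has norm at most $(c'(r-r'))^{-|k|}$. Substitute $w=z$. For $c$ small compared with $c'$, the series converges absolutely in the Banach algebra $\A$. The last two bounds are Cauchy's estimate and the mean value inequality in local charts of $Q_r$.
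\end{proof}

The second lemma is used in the proof of Lemma \ref{prob-lem}.

\begin{lem}\label{avg}
Let $Z$ be a centred $\A$-valued random field on $\T$ such that $Z(x)$ depends only on the noise within distance $2\ell_m$ of $x$. Let $n\le m$, and let $k$ be a kernel supported in $\{|x|\le2\ell_n\}$ with $|k|\le C\ell_n^{-3}$. Then
\[\|k*Z\|_{L^q(\Omega\times\T;\A)}\le C2^{-3(m-n)/2}\|Z\|_{L^q(\Omega\times\T;\A)} .\]
\end{lem}

\begin{proof}
Divide $\T$ into boxes of size comparable to $\ell_m$. Each point has at most eight mirror images. So the boxes can be split into a bounded number of classes such that, within a class, the restrictions of $Z$ depend on the noise in disjoint subsets of $\D$. These restrictions are independent.

Apply the Marcinkiewicz--Zygmund inequality to each class, and then the Cauchy--Schwarz inequality in each box. With $\|\cdot\|_q$ the norm of $L^q(\Omega;\A)$, we obtain
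\[\|k*Z(x)\|_q^2\le C\sum_{\text{boxes }\Box}\Big\|\int_\Box k(x-x')Z(x')\ud x'\Big\|_q^2\le C\frac{\ell_m^3}{\ell_n^6}\int_{|x-x'|\le2\ell_n}\|Z(x')\|_q^2\ud x' .\]
Now take the $L^{q/2}$ norm in $x$.
\end{proof}

\end{document}
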